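\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\clip}[1]{\left[#1\right]_0^1}
\newcommand{\muML}{\mu\mathsf{ML}}
\newcommand{\lit}{\operatorname{\mathsf{Lit}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\step}{\operatorname{\mathsf{step}}}
\newcommand{\tr}{\operatorname{\mathsf{tr}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Bx}{\mathsf{Box}}
\newcommand{\Dm}{\mathsf{Dia}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
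\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Non-Expansive Fuzzy $\mu$-Calculus Has Uniform Lyndon
  Interpolation Exactly for Commensurable Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Non-expansive fuzzy modal logic combines minimum, maximum and fuzzy
  negation with constant shifts of truth values. Gebhart, Schr\"oder
  and Wild recently proved that it has uniform interpolation. We
  extend their theorem to fixpoints and determine how far it holds.
  The non-expansive fuzzy $\mu$-calculus with shifts from a group
  $G\subseteq\R$ has uniform Lyndon interpolation if all elements
  of~$G$ are commensurable, and otherwise lacks even Craig
  interpolation. For rational shifts written in binary, interpolants
  can be computed, as formula graphs, in single exponential time. For
  alternation-free formulae of size~$n$ whose shifts have a common
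  denominator $D\ge10$, their worst-case size is $D^{\Theta(n)}$. We
  also show that the propositional base is maximal. Craig
  interpolation is lost on adding any new Pavelka connective to the
  modal logic, or any new monotone one to the $\mu$-calculus with
  rational shifts. It also fails when the diamond is replaced by
  probabilistic expectation.
\end{abstract}

\section{Introduction}

\emph{Fuzzy modal logics} describe systems in which both properties
and transitions hold to a degree in $[0,1]$. Much depends on how many
arithmetical operations on degrees the logic may use. Zadeh semantics
has minimum, maximum and fuzzy negation. \L{}ukasiewicz semantics adds
truncated addition, and Pavelka semantics adds truth constants as
well. \emph{Non-expansive fuzzy modal logic}~\cite{WSPK,GSW25} allows
the addition and subtraction of constants only. This suffices to
express that a property fades by a fixed amount along a transition.
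To express the same along paths of unbounded length, one needs
fixpoints, and so arrives at the \emph{non-expansive fuzzy
  $\mu$-calculus}.

A \emph{uniform interpolant} of a formula is its strongest consequence
in a smaller vocabulary. In the \emph{Lyndon} variant, the positive
and the negative literal of an atom can be retained or forgotten
separately. Craig interpolation already fails in propositional Zadeh
and \L{}ukasiewicz logic~\cite{BV,GSW26}. Nevertheless, Gebhart,
Schr\"oder and Wild~\cite{GSW26} show that one atom can be eliminated
from any formula~$\phi$ of non-expansive fuzzy modal logic, with a
uniform interpolant of size $2^{O(|\phi|)}$. They leave more
expressive logics and probabilistic models as open directions.

We prove \emph{uniform Lyndon interpolation} for the non-expansive
fuzzy $\mu$-calculus, provided that the shifts in the given formula
are commensurable, as rational shifts are
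(Theorem~\ref{thm:main}). Fixpoints may be nested, alternating and
unguarded. For fixpoint-free formulae no condition on the shifts is
needed, and we obtain the theorem of~\cite{GSW26} with the same size
bound for the simultaneous elimination of any set of literals. In the
presence of fixpoints, commensurability cannot be dropped. We show
that the $\mu$-calculus with shifts from a group~$G$ has Craig
interpolation only if all elements of~$G$ are commensurable
(Theorem~\ref{thm:dichotomy}).

A shift inside a fixpoint acts as a counter. If the shifts have common
denominator~$D$, then a subformula can be needed at about~$D$
different thresholds. Treating these as separate two-valued formulae
leads to a bound exponential in~$D$, which is doubly exponential in
the input. We store only one threshold per subformula and show that
this suffices even for checking the parity condition. The resulting
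size is $(2D)^{O(n)}(nk)^{O(nk)}$ for formulae of size~$n$ with~$k$
priorities, and $(2D)^{O(n)}$ for alternation-free formulae
(Theorem~\ref{thm:size}). We prove a lower bound $D^{\Omega(n)}$ that
matches the latter (Theorem~\ref{thm:lower}). Finally, we show that no
Pavelka connective can be added to the logic without losing Craig
interpolation (Theorem~\ref{thm:maximal}), and we answer the
probabilistic question negatively for the expectation modality
(Proposition~\ref{prop:prob}).

\paragraph{Organization}
Section~\ref{sec:prelim} fixes terminology and lists the results that
we use. Section~\ref{sec:logic} defines the logic and its game
semantics. Section~\ref{sec:plans} introduces the local descriptions
of strategies from which interpolants are built in
Section~\ref{sec:ui}. The lower bound and the negative results are in
Section~\ref{sec:limits}. Proofs not given in the main text are in the
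appendix.

\paragraph{Related work}
The closest work is~\cite{GSW26}. From its symbolic construction we
take, in dual form, the modalities conjugated by shifts, the constants
that measure when two requirements conflict, and the ordering of modal
requirements by their offsets. Its counterexample for propositional
Pavelka logic defines a function of slope $1/2$ implicitly, an idea
that we reuse in Theorem~\ref{thm:maximal}(1) and
Proposition~\ref{prop:prob}.

For the two-valued $\mu$-calculus, uniform interpolation is due to
D'Agostino and Hollenberg~\cite{DH}, who build on the disjunctive
formulae of Janin and Walukiewicz~\cite{JW}. Uniform Lyndon
interpolation is studied for modal logics in~\cite{Kur} and for the
$\mu$-calculus in~\cite{ALM}. We follow the usual method of checking
traces with a deterministic word automaton~\cite{NW,JW}. Kupke, Marti
and Venema~\cite{KMV21} carry this out with a single exponential
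blow-up for unguarded formulae. Our tight edges adapt the potentials
used in mean-payoff games~\cite{GKK}. Quantitative $\mu$-calculi with
shifts or discounts appear in~\cite{dAFS,FGK}, the latter with a game
semantics. Exponential lower bounds for two-valued modal interpolants
are proved in~\cite{tCKW}.

\section{Preliminaries on Fuzzy Logic and Interpolation}
\label{sec:prelim}

A \emph{connective} is a function $[0,1]^n\to[0,1]$. We write $\land$
for minimum, $\lor$ for maximum, $\neg x=1-x$, and
$\clip{x}=\min(1,\max(0,x))$. The \emph{shift} by $b\in\R$ is
$S_b(x)=\clip{x+b}$. The \emph{non-expansive base} consists of
$\land$, $\lor$, $\neg$, the constants in $[0,1]$, and the shifts.
Real numbers are \emph{commensurable} if they are rational multiples
of one real number. Finitely many commensurable numbers lie in
$\delta\Z$ for some $\delta>0$.

A \emph{Pavelka connective} is a function defined by a term in
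$\neg$, truncated addition and real constants. It is continuous and
piecewise affine, with finitely many pieces and integer coefficients
of the variables. Its \emph{components} are the affine functions that
agree with it on some non-empty open set. A connective is
\emph{semialgebraic} if it is first-order definable, with parameters,
in the ordered field~$\R$. Pavelka connectives are semialgebraic.

A \emph{literal} is an atom or a negated atom, and $\lit(\phi)$ is the
set of literals in a formula~$\phi$ in negation normal form. We write
$\models\phi\le\psi$ if the value of~$\phi$ is at most that of~$\psi$
at all worlds of all models. A \emph{Craig interpolant} of
$\models\phi\le\psi$ is a formula~$\chi$ whose atoms occur in both
$\phi$ and~$\psi$ and which satisfies $\models\phi\le\chi$ and
$\models\chi\le\psi$.

\begin{defn}\label{def:ulip}
  Let $\Lambda$ be a set of literals. A \emph{uniform Lyndon
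    interpolant} of~$\phi$ for~$\Lambda$ is a formula~$\chi$ such that
  \begin{enumerate}[nosep]
  \item $\lit(\chi)\subseteq\lit(\phi)\cap\Lambda$;
  \item $\models\phi\le\chi$;
  \item $\models\phi\le\psi$ implies $\models\chi\le\psi$ whenever
    $\lit(\psi)\subseteq\Lambda$.
  \end{enumerate}
\end{defn}

The set $\Lambda$ may include all literals that do not occur
in~$\phi$. Letting $\Lambda$ consist of all literals except $p$ and
$\neg p$ gives uniform interpolation in the sense of~\cite{GSW26}.
Letting $\Lambda=\lit(\psi)$ gives Craig interpolants.

We use the following known results.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:games} In a parity game with finitely many priorities on
  an arbitrary graph, each player has one positional strategy that
  wins from all of that player's winning positions. The winning region
  is the nested fixpoint of the controllable-predecessor operator,
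  with one variable per priority~\cite{EJ,Wal}. Our convention is that
  $\exists$ wins an infinite play if the largest priority seen
  infinitely often is even.
\item\label{f:det} A nondeterministic B\"uchi automaton with~$m$
  states has an equivalent deterministic parity automaton with
  $2^{O(m\log m)}$ states~\cite{Pit}. A nondeterministic co-B\"uchi
  automaton has a deterministic one with $2^{O(m)}$ states~\cite{MH}.
  The bounds do not depend on the alphabet, and each transition is
  computable in polynomial time.
\item\label{f:maxmin} A continuous piecewise affine function on
  $[0,1]^n$ is a maximum of minima of its components~\cite{Ovc}.
\item\label{f:dim} An injective semialgebraic map from a non-empty
  open subset of~$\R^N$ into~$\R^M$ exists only if
  $N\le M$~\cite[Theorem~2.8.8]{BCR}.
\end{enumerate}

\section{The Non-Expansive Fuzzy $\mu$-Calculus}\label{sec:logic}

\paragraph{Syntax}
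For a subgroup $G$ of $(\R,+)$, the formulae of $\muML(G)$ are the
closed expressions generated by
\[
  \phi ::= c\mid p\mid\neg p\mid x\mid\phi\land\phi\mid\phi\lor\phi
  \mid S_b\phi\mid\Diamond\phi\mid\Box\phi\mid\mu x.\phi\mid\nu x.\phi
  \qquad(c\in[0,1],\ b\in G).
\]
Negation is definable by dualization. The fixpoint-free fragment of
$\muML(\R)$ is the logic of~\cite{GSW26}, in negation normal form.

We represent formulae as graphs, also known as parity
formulae~\cite{KMV20}. Such a graph has a finite vertex set~$V$, a
root~$v_0$, and priorities $\Omega\colon V\to\{0,\dots,k-1\}$. A vertex
is labelled by a constant or literal (with no successors), by $\land$
or~$\lor$ (with any number of successors), or by $S_b$, $\Diamond$
or~$\Box$ (with one successor). The \emph{size} is the number of
vertices plus the number of edges. Fixpoint-free formulae are
represented by their syntax trees. A formula is
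\emph{alternation-free} if the priorities in each strongly connected
component have the same parity. To extend the logic by a monotone
connective, we allow it as a further vertex label, with ordered
successors.

An expression becomes a graph of linear size by linking variables to
their binders. Conversely, eliminating variables one at a time turns a
graph into an expression with the same literals and connectives,
possibly of exponential length. Both translations are standard and
rest on identities, such as Beki\v{c}'s principle, that hold in all
complete lattices~\cite{AN}.

\paragraph{Semantics}
A \emph{model}~$\M$ consists of a set~$W$ of worlds, a fuzzy relation
$R\colon W\times W\to[0,1]$, and a value $p(w)\in[0,1]$ for each
atom~$p$ and world~$w$. Connectives act pointwise, and for
$Y\colon W\to[0,1]$ we put
\[
  (\Diamond Y)(w)=\sup_{u}\min(R(w,u),Y(u)),\qquad
  (\Box Y)(w)=\inf_{u}\max(1-R(w,u),Y(u)).
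\]
The binders denote least and greatest fixpoints in $[0,1]^W$. In terms
of graphs, let $Z_0,\dots,Z_{k-1}$ range over $[0,1]^{V\times W}$, and
let $F(Z_0,\dots,Z_{k-1})(v,\cdot)$ be the label of~$v$ applied to the
functions $Z_{\Omega(v)}(v',\cdot)$ for the successors~$v'$ of~$v$.
The values $\Sem{v}(w)$ are the entries of
\begin{equation}\label{eq:sem}
  \eta_{k-1}Z_{k-1}.\ \cdots\ \eta_0Z_0.\ F(Z_0,\dots,Z_{k-1}),
\end{equation}
where $\eta_i$ is $\nu$ for even~$i$ and $\mu$ for odd~$i$. We put
$\Sem{\phi}=\Sem{v_0}$.

\begin{example}
  The formula $\mu x.\,p\lor S_{-1/10}\Diamond x$ measures how well
  $p$ can be reached when each step costs $1/10$. The formula
  $\nu x.\,(p\land S_{1/4}\Diamond x)\lor S_{-1/10}\Diamond x$
  describes an infinite run on which such losses can be made up in
  $p$-states.
\end{example}

\paragraph{The threshold game}
The game for $\phi\in\muML(\R)$ on~$\M$ has positions $(v,w,t)$ with
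$v\in V$, $w\in W$, $t\in\R$, and priority $\Omega(v)$. Player
$\exists$ wins immediately if $t\le0$ and loses immediately if $t>1$.
Otherwise the label of~$v$ decides what happens, where $v'$ denotes a
successor of~$v$.
\begin{itemize}[nosep]
\item At a constant or literal, $\exists$ wins iff its value at~$w$ is
  at least~$t$.
\item At $\lor$, $\exists$ picks a position $(v',w,t)$. At $\land$,
  $\forall$ does.
\item At $S_b$, play moves to $(v',w,t-b)$.
\item At $\Diamond$, $\exists$ picks $(v',u,t)$ with $R(w,u)\ge t$.
\item At $\Box$, $\forall$ picks $(v',u,t)$ with $R(w,u)>1-t$.
\end{itemize}
A player who cannot move loses. We call a position \emph{winning} if
$\exists$ wins from it.

\begin{lemma}\label{lem:game}
  The set of $t\in(0,1]$ for which $(v,w,t)$ is winning is downward
  closed in $(0,1]$ and has supremum $\Sem{v}(w)$, where
  $\sup\emptyset=0$.
\end{lemma}

We forget literals by passing to models of the following kind.

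\begin{defn}
  A \emph{$\Lambda$-cover} of~$\M$ is a model~$\M'$ with a map
  $u\mapsto\bar u$ from $W'$ to~$W$ such that for all $u,u'\in W'$:
  \begin{enumerate}[nosep]
  \item $\ell(u)\le\ell(\bar u)$ for all $\ell\in\Lambda$;
  \item $R'(u,u')\le R(\bar u,\bar u')$;
  \item whenever $R(\bar u,w)>0$, there is $u''$ with $\bar u''=w$ and
    $R'(u,u'')=R(\bar u,w)$.
  \end{enumerate}
\end{defn}

\begin{lemma}\label{lem:cover}
  Let $\psi$ be a formula over arbitrary monotone connectives with
  $\lit(\psi)\subseteq\Lambda$. Then
  $\Sem{\psi}_{\M'}(u)\le\Sem{\psi}_{\M}(\bar u)$ for every
  $\Lambda$-cover~$\M'$ of~$\M$.
\end{lemma}

\section{Plans and Traces}\label{sec:plans}

Fix a formula $\phi\in\muML(\R)$. We describe strategies of~$\exists$
one world at a time. Thresholds will be recorded relative to the
initial threshold~$t$, so that the descriptions do not depend on~$t$.

Put $c_v=b$ if $v$ is labelled~$S_b$, and $c_v=0$ otherwise. The sets
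$B_v$ of \emph{offsets} are the least sets such that $0\in B_{v_0}$
and
\[
  b\in B_v,\quad (v,v')\text{ an edge},\quad b-c_v\in(-1,1)
  \qquad\Longrightarrow\qquad b-c_v\in B_{v'}.
\]
If a play from $(v_0,w,t)$ with $0<t\le1$ reaches $(v,u,s)$ with
$0<s\le1$, then $s-t\in B_v$. Offsets lie in the group generated by
the shifts of~$\phi$. Hence the sets $B_v$ are finite if these shifts
are commensurable. If $\phi$ is a tree, then $|B_v|\le1$. In this
section we assume that all $B_v$ are finite.

An \emph{entry} is a modal vertex or a new symbol~$*$. We write $v^+$
for the successor of a modal vertex~$v$, and put $*^+=v_0$ and
$B_*=\{0\}$. Thus $B_v\subseteq B_{v^+}$ for every entry~$v$. A
\emph{request} is a non-empty partial map~$e$ on entries with
$e(v)\in B_v$. At a world~$w$, it asks $\exists$ to win all positions
$(v^+,w,t+e(v))$. The initial request is $e_0=\{*\mapsto0\}$.

\begin{defn}
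  A \emph{plan} $\pi=(d,E)$ for a request~$e$ consists of a partial
  map~$d$ on~$V$ with $d(v)\in B_v$ and a set~$E$ of edges between
  vertices of $\dom d$, subject to the following conditions.
  \begin{enumerate}[label=(P\arabic*),nosep]
  \item\label{p:entry} For $v\in\dom e$ we have $v^+\in\dom d$ and
    $d(v^+)\ge e(v)$. Every vertex of $\dom d$ is reachable along~$E$
    from one of these~$v^+$.
  \item\label{p:choice} $E$ contains all edges leaving an
    $\land$-vertex of $\dom d$, exactly one edge leaving each
    $\lor$-vertex of $\dom d$, and no edge leaving a modal vertex. A
    shift vertex of $\dom d$ whose edge is not in~$E$ is called
    \emph{dropped}.
  \item\label{p:pot} For $(v,v')\in E$ we have $d(v')\ge d(v)-c_v$.
    The edge is \emph{tight} if equality holds.
  \item\label{p:cycle} On every closed walk of tight edges, the largest
    priority is even.
  \end{enumerate}
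\end{defn}

A plan is usable only for small enough~$t$. Its \emph{guard} is
$g(\pi)=\clip{m}$, where $m$ is the minimum of the following numbers,
with $v,v'$ ranging over $\dom d$:
\begin{equation}\label{eq:guard}
  \begin{array}{ll}
    1-d(v) & \text{for every }v,\\
    c_v-d(v) & \text{for dropped }v,\\
    c-d(v) & \text{for $v$ labelled by the constant }c,\\
    (1-d(v)-d(v'))/2 & \text{for $v,v'$ labelled by complementary literals.}
  \end{array}
\end{equation}
For $0<t\le1$, the inequality $t\le g(\pi)$ says that each threshold
$t+d(v)$ is at most~$1$, that dropped shifts lead to thresholds at
most~$0$, that constants meet their thresholds, and that the
thresholds of complementary literals add up to at most~$1$.

Condition~\ref{p:cycle} handles infinite plays inside one world. For
the others, let $\tr(e,\pi)$ be the set of triples $(v,i,v')$ such
that
\begin{itemize}[nosep]
\item $v\in\dom e$ and $d(v^+)=e(v)$, and
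\item some walk of tight edges, possibly of length zero, leads from
  $v^+$ to the modal vertex~$v'$ and has largest priority~$i$,
  counting both ends.
\end{itemize}
A \emph{trace} in an infinite word $L_0L_1\cdots$ of sets of triples
is a sequence $(v_j,i_j,v_{j+1})\in L_j$ for $j\ge j_0$, with $j_0$
arbitrary. It is \emph{good} if $\limsup_j i_j$ is even.

Let $\phi$ have size~$n$ and~$k$ priorities. A B\"uchi automaton with
$O(nk)$ states can guess a trace together with an odd value of its
$\limsup$. By~\ref{f:det} and complementation, there is a
deterministic parity automaton~$\mathcal A$ with $(nk)^{O(nk)}$ states
that accepts exactly the words all of whose traces are good. We
write~$\sigma_0$ for its initial state and~$\Delta$ for its transition
function, and we assume that its priorities are on states.

\section{Uniform Interpolation}\label{sec:ui}

\begin{theorem}[Uniform Lyndon interpolation]\label{thm:main}
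  Let $\phi\in\muML(G)$ be a formula that is fixpoint-free or has
  commensurable shifts, and let $\Lambda$ be a set of literals. Then
  $\phi$ has a uniform Lyndon interpolant $\chi\in\muML(G)$
  for~$\Lambda$. Condition~3 of Definition~\ref{def:ulip} holds even
  for all~$\psi$ over arbitrary monotone connectives. If $\phi$ is
  fixpoint-free, then so is~$\chi$, and its modal depth is at most
  that of~$\phi$.
\end{theorem}

To construct~$\chi$, we abbreviate
\[
  \Diamond_b\theta=S_{-b}\Diamond S_b\theta,\qquad
  \Box_b\theta=S_{-b}\Box S_b\theta.
\]
Suppose that $t$ and $t+b$ lie in $(0,1]$. At $(\Diamond_b\theta,w,t)$,
player $\exists$ then picks $u$ with $R(w,u)\ge t+b$, and at
$(\Box_b\theta,w,t)$, player $\forall$ picks $u$ with $R(w,u)>1-t-b$.
In both cases play continues at $(\theta,u,t)$, with the original
threshold.

For a plan $\pi=(d,E)$, let $\Bx$ and $\Dm$ be the sets of box and
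diamond vertices in $\dom d$. Put
\[
  I_b=\{v\in\Bx\mid d(v)\ge b\},\qquad
  \mathcal J=\{\emptyset\}\cup\{I_b\mid b\in d(\Bx)\}.
\]
For $v\in\Dm$ and $J\in\mathcal J$, define the constant
\[
  g(v,J)=\bigwedge_{v'\in\Bx\setminus J}\clip{\frac{1-d(v)-d(v')}{2}}.
\]
For $0<t\le1$, the inequality $t\le g(v,J)$ says that a transition of
degree exactly $t+d(v)$ is too weak to matter to the boxes
outside~$J$.

The graph~$\chi$ has a vertex $X_{e,\sigma}$ for each request~$e$ and
each state~$\sigma$ of~$\mathcal A$, given by
\begin{equation}\label{eq:chi}
  \begin{aligned}
    X_{e,\sigma}=\bigvee_{\pi=(d,E)\text{ plan for }e}\Bigl(\ &g(\pi)
    \ \land\bigwedge_{\substack{v\in\dom d\\ \text{labelled }\ell\in\Lambda}}S_{-d(v)}\ell
    \ \land\bigwedge_{b\in d(\Bx)}\Box_b\,X_{d|_{I_b},\,\sigma'}\\
    &\land\bigwedge_{v\in\Dm}\ \bigvee_{J\in\mathcal J}
    \bigl(g(v,J)\land\Diamond_{d(v)}\,X_{d|_{J\cup\{v\}},\,\sigma'}\bigr)\Bigr),
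  \end{aligned}
\end{equation}
where $\sigma'=\Delta(\sigma,\tr(e,\pi))$. The vertex $X_{e,\sigma}$
has the priority of~$\sigma$, and the auxiliary vertices on the right
have priority~$0$. The root is $X_{e_0,\sigma_0}$, and vertices not
reachable from it are deleted.

\begin{lemma}\label{lem:invariant}
  Let $w$ be a world of~$\M$ and let $0<t\le1$.
  \begin{enumerate}[nosep]
  \item If $(v_0,w,t)$ is winning in the game for~$\phi$, then
    $(X_{e_0,\sigma_0},w,t)$ is winning in the game for~$\chi$.
  \item If $(X_{e_0,\sigma_0},w,t)$ is winning in the game for~$\chi$,
    then there are a $\Lambda$-cover~$\M'$ of~$\M$ and a world~$u$
    with $\bar u=w$ such that $(v_0,u,t)$ is winning in the game
    for~$\phi$ on~$\M'$.
  \end{enumerate}
\end{lemma}

The proof is in the appendix. For the first part, $\exists$ plans with
the largest threshold that she can win at each vertex. For the second,
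consider the difference between the planned threshold and the actual
threshold along a play. It never decreases and has finitely many
possible values. So it is eventually constant, and from then on the
play uses only tight edges. This is why the automaton~$\mathcal A$
need not store any offsets.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Under either hypothesis the sets $B_v$ are finite, so $\chi$ is a
  finite graph. Its shifts are offsets or their negatives, hence lie
  in~$G$, and $\lit(\chi)\subseteq\lit(\phi)\cap\Lambda$.

  If $0<t<\Sem{\phi}(w)$, then Lemmas~\ref{lem:game}
  and~\ref{lem:invariant}(1) give $\Sem{\chi}(w)\ge t$. Hence
  $\models\phi\le\chi$. Next let $\lit(\psi)\subseteq\Lambda$ and
  $\models\phi\le\psi$, and let $0<t<\Sem{\chi}_\M(w)$. For $\M'$
  and~$u$ as in Lemma~\ref{lem:invariant}(2), Lemmas~\ref{lem:game}
  and~\ref{lem:cover} give
  \[
    t\le\Sem{\phi}_{\M'}(u)\le\Sem{\psi}_{\M'}(u)\le\Sem{\psi}_\M(w).
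  \]
  Hence $\models\chi\le\psi$.

  Finally, let $\phi$ be a tree. By~\ref{p:entry} and~\ref{p:choice},
  a plan reached in~$\chi$ after~$j$ modal steps contains only
  vertices of~$\phi$ with exactly~$j$ modal vertices strictly above
  them. So $\chi$ is acyclic and unfolds to a fixpoint-free formula of
  no greater modal depth.
\end{proof}

\begin{theorem}\label{thm:size}
  Let $\phi$ have size~$n$ and~$k$ priorities.
  \begin{enumerate}[nosep]
  \item If all shifts of~$\phi$ lie in $\frac1D\Z$, for a positive
    integer~$D$, then $\chi$ has size $(2D)^{O(n)}(nk)^{O(nk)}$. If
    $\phi$ is also alternation-free, then $\chi$ can be chosen of size
    $(2D)^{O(n)}$.
  \item If all numbers in~$\phi$ are rationals written in binary, then
    so are those in~$\chi$, and $\chi$ is computable in single
    exponential time.
  \item If $\phi$ is fixpoint-free, with any real shifts, then the
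    syntax tree of~$\chi$ has size $2^{O(n)}$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1) We have $|B_v|<2D$. So there are at most $(2D)^{n+1}$ requests
  and at most $(4D)^n$ plans. Each disjunct in~\eqref{eq:chi} has size
  $O(n^2)$. Multiplying by the number of states of~$\mathcal A$ gives
  the first bound.

  The automaton only has to be correct on the words generated by
  infinite paths of~$\chi$. A trace in such a word follows an infinite
  walk in~$\phi$, which eventually stays in one strongly connected
  component. If $\phi$ is alternation-free, the trace is therefore bad
  iff almost all of its priorities are odd. A co-B\"uchi automaton
  with $O(n)$ states can guess such a trace, so by~\ref{f:det} we may
  take~$\mathcal A$ with $2^{O(n)}$ states.

  (2) The product of all denominators is at most exponential in the
  input length, and we may assume $k\le 2n$. The offsets are found by
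  a graph search. Requests, plans and the reachable states
  of~$\mathcal A$ can be enumerated in time polynomial in the bound
  of~(1) and the input length. Each number in~$\chi$ arises from
  offsets and input numbers by the operations in~\eqref{eq:guard},
  minima and truncation.

  (3) In a tree we have $|B_v|\le1$, so requests and plans are
  determined by their domains. Within one disjunct of~\eqref{eq:chi},
  no request occurs twice. An occurrence of such a disjunct in the
  unfolding of~$\chi$ is therefore determined by the sequence
  $e_0,\pi_0,\dots,e_j,\pi_j$ of requests and plans leading to it.
  Different~$\pi_i$ use vertices of different modal depth, and so do
  different~$e_i$. The sequence is thus determined by two subsets
  of~$V$, the union of the domains of its plans and that of the
  domains of $e_1,\dots,e_j$. This gives at most $4^n$ occurrences,
  each of size $O(n^2)$.
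\end{proof}

\section{Lower Bounds and Failure of Interpolation}\label{sec:limits}

Our results on fixpoints all come from one family of inequalities. The
idea is that a maximum of minima $\max_j\min_l y_{l,j}$ has two
implicit definitions. It is the best value obtained by marking one
position~$j$, and it is the worst value of $\max_j y_{l_j,j}$ over all
ways to select an index~$l_j$ at each position.

Put $I=[2/5,3/5]$ and $\cl(x)=(x\lor\frac25)\land\frac35$. Fix
$c\in[1/5,2/5]$, an integer $m\ge1$, and a finite set~$\Sigma$ of
monotone unary connectives containing the identity~$\id$. We have
\emph{tracks} $l=0,\dots,2m$, shared atoms $r_l$ and $a_{l,s}$ for
$s\in\Sigma$, and further atoms $p,q_1,\dots,q_{2m}$. Define
\begin{align*}
  \step_l(\theta)&=\bigvee_{s\in\Sigma}\bigl(a_{l,s}\land s(\theta)\bigr),
  \qquad\theta_0=S_c\bigwedge_{l\ge1}\neg q_l,\qquad
  \theta_l=S_cq_l\quad(l\ge1),\\
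  \phi_l&=\mu x.\,\cl\bigl((p\land r_l)\lor(\neg p\land\step_l(\Box x))\bigr),
  \qquad\rho=\mu x.\,p\lor(\neg p\land\Diamond x),\\
  \psi_l&=\mu x.\,\cl\bigl((\theta_l\land r_l)\lor\step_l(\Diamond x)\bigr),\\
  \phi_{\Sigma,m}&=S_{-c}\rho\land\bigwedge_l\phi_l,\qquad
  \psi_{\Sigma,m}=\bigvee_l\psi_l.
\end{align*}
For fixed $|\Sigma|$ these formulae have size $O(m)$. They use only
least fixpoints, so all their vertices can be given priority~$1$.

\begin{lemma}\label{lem:valid}
  $\models\phi_{\Sigma,m}\le\psi_{\Sigma,m}$.
\end{lemma}

\begin{proof}
  All $\phi_l$ and $\psi_l$ take values in~$I$, so we may assume
  $\Sem{\phi_{\Sigma,m}}(w_0)>2/5$. Then $\Sem{\rho}(w_0)>3/5$. The
  operator defining~$\rho$ preserves suprema of increasing sequences,
  so its least fixpoint is the supremum of the finite iterates. Hence
  there is a path $w_0,\dots,w_j$ whose degrees exceed $3/5$, with
  $p(w_j)>3/5$ and $p(w_i)<2/5$ for $i<j$. Since
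  $\max_l\Sem{\theta_l}\ge\frac12+c$ everywhere, we can choose~$l$
  with $\Sem{\theta_l}(w_j)\ge3/5$.

  We show $\Sem{\phi_l}(w_i)\le\Sem{\psi_l}(w_i)$ by downward
  induction on~$i$. At~$w_j$, the left side is $\cl(r_l(w_j))$ and the
  right side is at least this. For $i<j$, the left side is the value
  of $\cl(\step_l(\Box\phi_l))$. As $R(w_i,w_{i+1})>3/5$,
  \[
    \Sem{\Box\phi_l}(w_i)\le\Sem{\phi_l}(w_{i+1})
    \le\Sem{\psi_l}(w_{i+1})\le\Sem{\Diamond\psi_l}(w_i),
  \]
  and monotonicity finishes the induction. The case $i=0$ proves the
  lemma.
\end{proof}

For a word $u=s_1\cdots s_j$ over~$\Sigma$, let
$T_u=\cl\circ s_1\circ\dots\circ\cl\circ s_j\colon I\to I$. Call
$z\in(2/5,3/5]$ a \emph{cut point} of~$\Sigma$ if there is a word~$u$
such that
\[
  T_u(x)\ge\tfrac12\iff x\ge z\qquad(x\in I).
\]
The empty word shows that $1/2$ is a cut point. Appending a letter to
the word gives the following rule.
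\begin{enumerate}[label=(C)]
\item\label{cut} If $z$ is a cut point, $z'\in(2/5,3/5]$, and
  $s\in\Sigma$ is strictly increasing near~$z'$ with $s(z')=z$, then
  $z'$ is a cut point.
\end{enumerate}

\begin{lemma}\label{lem:dim}
  Suppose that $\Sigma$ has at least~$K$ cut points. Then every Craig
  interpolant of $\models\phi_{\Sigma,m}\le\psi_{\Sigma,m}$ over
  monotone semialgebraic connectives has at least $K^m$ vertices.
\end{lemma}

\begin{proof}
  Let $z_1<\dots<z_K$ be cut points with words $u_1,\dots,u_K$. Pad
  the words with~$\id$ to a common length $L\ge1$. Choose
  $\varepsilon\in(0,1/10)$ such that
  \begin{equation}\label{eq:gap}
    T_{u_a}(x)\le\tfrac12-\varepsilon\qquad
    \text{for all $a$ and all }x\in\{\tfrac25,z_1,\dots,z_{a-1}\}.
  \end{equation}
  Let $A$ be the set of the $K^m$ vectors $j\in\{1,\dots,K\}^{2m}$
  with $j_{2h-1}+j_{2h}=K+1$ for $1\le h\le m$. For distinct
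  $i,j\in A$, there is a coordinate~$l$ with $j_l<i_l$.

  For $i\in A$ and $\xi\in(0,\varepsilon)^A$, we build a finite chain
  of worlds. Each world has a transition of degree~$1$ to the next,
  and all other degrees are~$0$. We say that a world \emph{carries}
  $s$ on track~$l$ if $a_{l,s}=1$ and $a_{l,s'}=0$ for $s'\ne s$.
  \begin{itemize}
  \item The chain starts with a \emph{prefix} of~$L$ worlds, where all
    $r_l$ are~$0$. These worlds carry the word $u_{i_l}$ on track
    $l\ge1$, and~$\id$ throughout on track~$0$.
  \item It ends with a \emph{suffix} of one world~$w_j$ for each
    $j\in A$, in a fixed order. These worlds carry~$\id$ on all
    tracks, with $r_0(w_j)=\frac12-\xi_j$ and $r_l(w_j)=z_{j_l}$ for
    $l\ge1$.
  \end{itemize}
  The prefix depends only on~$i$ and the suffix only on~$\xi$. We
  claim that every interpolant~$\chi$ has value $\frac12-\xi_i$ at the
  first world~$w$ of the chain.

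  Let $p$ be $1$ at~$w_i$ and $0$ elsewhere. At~$w$, the formula
  $\phi_0$ then has value $\frac12-\xi_i$, each $\phi_l$ with $l\ge1$
  has value $T_{u_{i_l}}(z_{i_l})\ge\frac12$, and $S_{-c}\rho$ has
  value $1-c\ge\frac35$. So
  $\Sem{\phi_{\Sigma,m}}(w)=\frac12-\xi_i$.

  Next select track~$0$ at~$w_i$, and at every other~$w_j$ select a
  track~$l\ge1$ with $j_l<i_l$. Give the atoms $q_l$ values in
  $\{0,1\}$ so that $\theta_l=1$ on the selected track and
  $\theta_l=c\le2/5$ on the others. At the first suffix world,
  $\psi_0$ has value $\frac12-\xi_i$, and for $l\ge1$ the value
  of~$\psi_l$ lies in $\{\frac25,z_1,\dots,z_{i_l-1}\}$. The prefix
  leaves the former unchanged and applies $T_{u_{i_l}}$ to the latter.
  By~\eqref{eq:gap}, $\Sem{\psi_{\Sigma,m}}(w)=\frac12-\xi_i$. Since
  $\chi$ mentions neither $p$ nor any~$q_l$, the claim follows.

  Let $\chi$ have~$M$ vertices, and let $\Phi(\xi)\in[0,1]^M$ list
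  their values at the first suffix world. By Lemma~\ref{lem:local} in
  the appendix, $\Phi(\xi)$ does not depend on the prefix, and
  $\Sem{\chi}(w)$ is determined by the prefix and $\Phi(\xi)$. So
  $\Phi(\xi)$ determines every~$\xi_i$, that is, $\Phi$ is injective.
  On a fixed finite frame, the fixpoints in~\eqref{eq:sem} are
  first-order definable over~$\R$, so $\Phi$ is semialgebraic. Now
  \ref{f:dim} gives $M\ge|A|=K^m$.
\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
  For all $m\ge1$ and $D\ge10$, there are alternation-free formulae
  $\phi,\psi$ of size $O(m)$ with shifts in $\frac1D\Z$ such that
  $\models\phi\le\psi$ and every Craig interpolant has at least
  $(\lfloor D/10\rfloor+1)^m$ vertices.
\end{theorem}

\begin{proof}
  Take $c\in\frac1D\Z\cap[1/5,2/5]$ and $\Sigma=\{\id,S_{-1/D}\}$.
  By~\ref{cut}, $\frac12+\frac jD$ is a cut point for each integer~$j$
  with $0\le j\le D/10$. Apply Lemmas~\ref{lem:valid}
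  and~\ref{lem:dim}.
\end{proof}

The bound applies in particular to uniform Lyndon interpolants. For
alternation-free formulae and $D\ge10$, their worst-case size is
therefore $D^{\Theta(n)}$. By Theorem~\ref{thm:size}, the same holds
for any fixed number $k\ge2$ of priorities when $D\ge\max(n,10)$.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
  For a subgroup $G$ of $(\R,+)$, the following are equivalent.
  \begin{enumerate}[nosep]
  \item The elements of~$G$ are commensurable.
  \item $\muML(G)$ has uniform Lyndon interpolation.
  \item $\muML(G)$ has Craig interpolation.
  \end{enumerate}
  If these conditions fail, then some valid inequality of $\muML(G)$
  has no Craig interpolant even over all monotone semialgebraic
  connectives.
\end{theorem}

\begin{proof}
  Theorem~\ref{thm:main} shows that (1) implies~(2), which
  implies~(3). Suppose that (1) fails. Then $G$ has a subgroup~$H$
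  isomorphic to~$\Z^2$, which is dense in~$\R$. Choose
  $c\in H\cap[1/5,2/5]$ and $\alpha\in H\cap(0,1/10)$. The rational
  multiples of~$\alpha$ in~$H$ form a cyclic, hence discrete, group.
  So there is $\beta\in H\cap(0,1/10)$ with $\alpha/\beta$ irrational.

  Put $\Sigma=\{\id,S_\alpha,S_{-\beta}\}$. Starting from $1/2$,
  repeatedly replace $z$ by $z-\alpha$ if $z\ge1/2$, and by $z+\beta$
  otherwise. The sequence stays in $[\frac12-\alpha,\frac12+\beta)$
  and consists of cut points by~\ref{cut}. It never repeats, because
  $\alpha/\beta$ is irrational. So $\Sigma$ has infinitely many cut
  points, and by Lemma~\ref{lem:dim} the valid inequality
  $\phi_{\Sigma,1}\le\psi_{\Sigma,1}$ has no interpolant.
\end{proof}

We next show that the propositional base cannot be enlarged within
Pavelka logic. By \emph{Pavelka modal logic} we mean the fixpoint-free
logic with~$\Diamond$ and all Pavelka connectives.

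\begin{theorem}[Maximality]\label{thm:maximal}
  Let $f$ be a Pavelka connective.
  \begin{enumerate}
  \item Suppose that $f$ is not definable in the non-expansive base.
    Then non-expansive fuzzy modal logic extended by~$f$ has a valid
    inequality with no Craig interpolant in Pavelka modal logic.
  \item Suppose that $f$ is monotone and not definable from $\land$,
    $\lor$, constants and rational shifts. Then $\muML(\Q)$ extended
    by~$f$ has a valid inequality with no Craig interpolant over
    monotone semialgebraic connectives.
  \end{enumerate}
\end{theorem}

The proof is in the appendix. For the first part, we extract from~$f$
a unary connective~$h$ with a slope of at least~$2$, and we define
$\sup_u\min(h(R(w,u)),r(u))$ implicitly. An explicit definition would
need a fractional slope. For the second part, $f$ produces infinitely
many cut points.

Finally, consider the logic obtained by replacing $\Diamond$ with the
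expectation modality, as in~\cite{vBW}. Its models are discrete Markov
chains with fuzzy atoms, and
$\Sem{\Ex\theta}(w)=\sum_uP(w,u)\Sem{\theta}(u)$.

\begin{proposition}\label{prop:prob}
  The fixpoint-free logic of~$\Ex$ over the non-expansive base lacks
  Craig interpolation.
\end{proposition}

\begin{proof}
  Put
  $\phi=\Ex(r\land S_{-1/2}\,p)\land\Ex(r\land S_{-1/2}\neg p)$ and
  $\psi=\Ex(r\land q)\lor\Ex(r\land\neg q)$. At every world, the two
  integrands in~$\phi$ add up to at most $r\land\frac12$, and those
  in~$\psi$ add up to at least $r\land\frac12$. Hence
  $\Sem{\phi}\le\frac12\Sem{\Ex(r\land\frac12)}\le\Sem{\psi}$.

  Let a root move with probability $1/2$ each to two absorbing worlds
  $u_1,u_2$. Put $r(u_1)=r(u_2)=x\in[0,1/2]$ and $p(u_1)=q(u_1)=1$,
  and let all other values be~$0$. At the root, both $\phi$ and $\psi$
  have value $x/2$, so an interpolant has this value too. A formula
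  in~$r$ alone has equal values at $u_1$ and~$u_2$. By induction, its
  value at each world is therefore a piecewise affine function of~$x$
  with integer slopes, which $x/2$ is not.
\end{proof}

\section{Conclusions}

Uniform interpolation for non-expansive fuzzy modal logic extends to
the full $\mu$-calculus, in Lyndon form, precisely when the available
shifts are commensurable. For rational shifts the cost remains single
exponential, and the dependence $D^{\Theta(n)}$ on the denominator is
optimal. Further Pavelka connectives destroy Craig interpolation, as
does the passage to expectation.

We have not shown that the factor $(nk)^{O(nk)}$ in
Theorem~\ref{thm:size} is necessary. It comes from determinization and
is also present in the two-valued construction. Our upper bounds for
formulae with fixpoints concern graphs, and we leave open the optimal
length of interpolants written as expressions.

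\appendix
\section{Appendix: Additional Details and Omitted Proofs}

\subsection*{Details for Section~\ref{sec:logic}}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
  Restrict the game to thresholds in $(0,1]$, treating a shift that
  leaves this interval as an immediate win or loss. By~\ref{f:games},
  the winning region is given by~\eqref{eq:sem} with $[0,1]$ replaced
  by the powerset of $(0,1]$. Here $\land$ and $\lor$ act as
  intersection and union, a constant or literal of value~$y$ gives
  $(0,y]$, and the other labels act on a family $(Y_u)_{u\in W}$ of
  subsets of $(0,1]$ by
  \begin{align*}
    (S_bY)_w&=\{t\in(0,1]\mid t\le b\text{ or }t-b\in Y_w\},\\
    (\Diamond Y)_w&=\textstyle\bigcup_u\bigl((0,R(w,u)]\cap Y_u\bigr),&
    (\Box Y)_w&=\textstyle\bigcap_u\bigl((0,1-R(w,u)]\cup Y_u\bigr).
  \end{align*}
  The downward closed subsets of $(0,1]$ form a complete sublattice
  that these operations preserve. On this sublattice, $\sup$ preserves
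  arbitrary joins and meets, and it carries each operation to its
  fuzzy counterpart. By transfinite induction on the approximants,
  working from the innermost fixpoint outwards, all fixpoints consist
  of downward closed sets and are carried to the corresponding fuzzy
  fixpoints.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
  For $Y'\colon W'\to[0,1]$ and $Y\colon W\to[0,1]$, write
  $Y'\preceq Y$ if $Y'(u)\le Y(\bar u)$ for all~$u$. This relation
  holds for constants and for literals in~$\Lambda$, and monotone
  connectives preserve it. Condition~2 on covers shows that $\Diamond$
  preserves it. Condition~3 shows the same for~$\Box$, since worlds
  reached with degree~$0$ contribute~$1$ to the infimum. The relation
  is closed under arbitrary joins and meets of pairs. By induction on
  approximants, it passes to least and greatest fixpoints.
\end{proof}

\subsection*{Details for Section~\ref{sec:ui}}

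\begin{proof}[Proof of Lemma~\ref{lem:invariant}(1)]
  Fix a positional strategy~$\tau$ that wins from all winning
  positions in the game for~$\phi$. For a world~$w$, let $d_w(v)$ be
  the largest $b\in B_v$ such that $t+b>0$ and $(v,w,t+b)$ is winning,
  if there is such a~$b$. Put $P_w(v)=(v,w,t+d_w(v))$. The threshold
  of this position lies in $(0,1]$. Say that a request~$e$ is
  \emph{met} at~$w$ if, for all $v\in\dom e$, we have $t+e(v)>0$ and
  $(v^+,w,t+e(v))$ is winning. By assumption, $e_0$ is met at the
  initial world.

  \emph{Plans.} Let $E_w$ consist of the edges $(v,v')$, with
  $v\in\dom d_w$ not modal, for which the move from $P_w(v)$ to
  $(v',w,t+d_w(v)-c_v)$ is consistent with~$\tau$ and leads to a
  positive threshold. The target of such a move is winning, so its
  threshold lies in $(0,1]$. Hence $d_w(v)-c_v\in B_{v'}$, and so
  $d_w(v')$ is defined and at least $d_w(v)-c_v$. If equality holds,
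  the target is $P_w(v')$.

  Let $e$ be met at~$w$. Then $d_w(v^+)\ge e(v)$ for $v\in\dom e$,
  because $B_v\subseteq B_{v^+}$. Restrict $(d_w,E_w)$ to the vertices
  reachable from these~$v^+$. The result $\pi=(d,E)$ satisfies
  \ref{p:entry}--\ref{p:pot}. Repeating a closed walk of tight edges
  gives an infinite play that starts at a winning position and is
  consistent with~$\tau$. So \ref{p:cycle} holds as well.

  \emph{The strategy.} In the game for~$\chi$, player $\exists$
  ensures that $e$ is met at~$w$ whenever $(X_{e,\sigma},w,t)$ is
  reached. There she chooses the plan~$\pi$ just described. All
  thresholds $t+d(v)$ are at most~$1$, and dropped shifts lead to
  thresholds at most~$0$. Every constant or literal $v\in\dom d$ has
  value at least $t+d(v)$, and the values of complementary literals
  add up to~$1$. Thus $t\le g(\pi)$, and $\exists$ wins at the guard
  and at the literal conjuncts.

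  Suppose that $\forall$ chooses the box conjunct for~$b$ and then a
  world~$w'$. Then $R(w,w')>1-t-b$, so $w'$ is a legal choice for
  $\forall$ at $P_w(v)$ for every $v\in I_b$. Hence $d|_{I_b}$ is met
  at~$w'$.

  Suppose that $\forall$ chooses the conjunct for $v\in\Dm$. Let $w'$
  be the world chosen by~$\tau$ at $P_w(v)$, so that
  $R(w,w')\ge t+d(v)$. Player $\exists$ picks
  \[
    J=\{v'\in\Bx\mid t+d(v)>1-t-d(v')\}\in\mathcal J,
  \]
  and moves to~$w'$ when asked. By the choice of~$J$ we have
  $t\le g(v,J)$, and $w'$ is a legal choice for $\forall$ at $P_w(v')$
  for every $v'\in J$. Hence $d|_{J\cup\{v\}}$ is met at~$w'$. It
  follows that $\exists$ wins all finite plays.

  \emph{Infinite plays.} An infinite play determines worlds~$w_j$,
  requests~$e_j$ and plans~$\pi_j$. For every $v\in\dom e_{j+1}$, the
  move from $P_{w_j}(v)$ to $(v^+,w_{j+1},t+e_{j+1}(v))$ is legal and
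  consistent with~$\tau$. If $v$ begins a triple in
  $\tr(e_{j+1},\pi_{j+1})$, then the target of this move is
  $P_{w_{j+1}}(v^+)$. Every trace in the word $(\tr(e_j,\pi_j))_j$
  therefore yields an infinite play of the game for~$\phi$ that starts
  at a winning position and is consistent with~$\tau$. So every trace
  is good, $\mathcal A$ accepts the word, and $\exists$ wins.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:invariant}(2)]
  Fix a winning strategy of~$\exists$ in the game for~$\chi$. We build
  $\M'$ as a tree, in which all degrees other than those from a node
  to its children are~$0$. Each node~$u$ has an image~$\bar u$ and is
  either \emph{free} or \emph{active}. An active node comes with a
  finite play that is consistent with the strategy and ends at a
  position $(X_{e_u,\sigma_u},\bar u,t)$. The root is active, with the
  initial position. A free node copies the valuation of its image. It
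  has one free child, with the same degree, for each world reached
  from its image with positive degree.

  At an active node~$u$, the strategy selects a plan
  $\pi_u=(d_u,E_u)$. We write $d=d_u$ while $u$ is fixed. All
  conjuncts of the selected disjunct are winning. In particular
  $t\le g(\pi_u)$, and $\ell(\bar u)\ge t+d(v)$ whenever $v\in\dom d$
  is labelled $\ell\in\Lambda$.

  \emph{Valuation.} For a literal~$\ell$, let $A_\ell$ be the maximum
  of~$0$ and the numbers $t+d(v)$ for $v\in\dom d$ labelled~$\ell$.
  The guard gives $A_p+A_{\neg p}\le1$. Let $p(u)$ be the point of
  $[A_p,1-A_{\neg p}]$ nearest to $p(\bar u)$. Then $\ell(u)\ge A_\ell$
  for every literal~$\ell$. If $\ell\in\Lambda$, then already
  $\ell(\bar u)\ge A_\ell$, so the adjustment does not increase~$\ell$,
  and $\ell(u)\le\ell(\bar u)$.

  \emph{Children.} The node~$u$ has children of two kinds.
  \begin{enumerate}[label=(\roman*)]
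  \item For each $w'$ with $R(\bar u,w')>0$, there is a child with
    image~$w'$ and degree $R(\bar u,w')$. Let
    $J=\{v\in\Bx\mid R(\bar u,w')>1-t-d(v)\}$. If $J$ is empty, the
    child is free. Otherwise $J=I_b$ for $b=\min d(J)$, and
    $0<t+b\le1$. We extend the play by letting $\forall$ choose the
    box conjunct for~$b$ and the world~$w'$. The child is active, with
    request~$d|_J$.
  \item For each $v\in\Dm$ with $t+d(v)>0$, let $\forall$ choose the
    conjunct for~$v$. The strategy provides $J$ with $t\le g(v,J)$ and
    a world~$w'$ with $R(\bar u,w')\ge t+d(v)$. We add an active child
    with image~$w'$, request $d|_{J\cup\{v\}}$, and degree exactly
    $t+d(v)$.
  \end{enumerate}
  This defines a $\Lambda$-cover. For an active node~$u$, a
  child~$u'$ and $v'\in\Bx$, we have
  \begin{equation}\label{eq:boxes}
    R'(u,u')>1-t-d(v')\quad\Longrightarrow\quad
    u'\text{ is active and }e_{u'}(v')=d(v').
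  \end{equation}
  For children of kind~(i) this holds by definition. For kind~(ii) it
  holds because $v'\notin J$ and $t\le g(v,J)$ imply
  $t+d(v)\le1-t-d(v')$.

  \emph{The strategy.} In the game for~$\phi$ on~$\M'$, player
  $\exists$ maintains the following invariant at positions $(v,u,s)$
  with $s>0$:
  \[
    u\text{ is active},\qquad v\in\dom d_u,\qquad
    \text{the \emph{slack} } t+d_u(v)-s\text{ is non-negative}.
  \]
  It holds initially by~\ref{p:entry}, and by the guard it implies
  $s\le1$.
  \begin{itemize}
  \item At a constant or literal she wins, by the guard or by the
    choice of valuation.
  \item At a dropped shift, $s-c_v\le t+d_u(v)-c_v\le0$, so she wins.
  \item At an $\lor$-vertex she follows~$E_u$. Moves at
    $\land$-vertices and at the remaining shifts follow~$E_u$ anyway.
    By~\ref{p:pot} the slack does not decrease, and it stays the same
    only if the edge is tight.
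  \item At a diamond she moves to the child of kind~(ii) for~$v$. It
    exists and the move is legal, since $t+d_u(v)\ge s>0$. At a box,
    $\forall$ picks a child of degree greater than
    $1-s\ge1-t-d_u(v)$, so \eqref{eq:boxes} applies. In both cases the
    child~$u'$ is active and $e_{u'}(v)=d_u(v)$. By~\ref{p:entry} the
    slack does not decrease, and it stays the same only if
    $d_{u'}(v^+)=e_{u'}(v)$.
  \end{itemize}
  So the invariant is maintained, and $\exists$ wins all finite plays.

  \emph{Infinite plays.} Both $d_u(v)$ and $s-t$ belong to the finite
  set~$B_v$. The slack therefore takes finitely many values and is
  eventually constant. If the play eventually stays at one node~$u$,
  then the vertices visited infinitely often are exactly those of some
  closed walk of tight edges of~$\pi_u$, and $\exists$ wins
  by~\ref{p:cycle}. Otherwise the play follows a branch
  $u_0,u_1,\dots$ of active nodes, and a tail of the play defines a
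  trace in the word $(\tr(e_{u_j},\pi_{u_j}))_j$. The branch
  corresponds to an infinite play of the game for~$\chi$ that is
  consistent with the winning strategy. So $\mathcal A$ accepts this
  word, the trace is good, and $\exists$ wins.
\end{proof}

\subsection*{Details for Section~\ref{sec:limits}}

\begin{lemma}\label{lem:local}
  Let $\chi$ be a formula over monotone connectives. Let
  $W=P\sqcup Q$, where all degrees from $Q$ to~$P$ are~$0$. The values
  of the vertices of~$\chi$ on~$Q$ are their values in the
  submodel~$Q$. Their values on~$P$ are determined by the valuation
  on~$P$, the degrees leaving~$P$, and their values at the worlds
  of~$Q$ that are reached from~$P$ with positive degree.
\end{lemma}

\begin{proof}
  Split each variable in~\eqref{eq:sem} into a $P$-part and a
  $Q$-part. Then $F=(F_P,F_Q)$, where $F_Q$ depends only on $Q$-parts.
  For any monotone map of this form, we claim that the nested fixpoint
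  is $(y_P,y_Q)$, where $y_Q$ is the nested fixpoint of~$F_Q$, and
  $y_P$ is that of~$F_P$ with all $Q$-parts set to~$y_Q$. The lemma
  follows from this claim.

  We use induction on~$k$. Let $H(Z_{k-1})$ be the result of the inner
  $k-1$ fixpoints. By induction, $H_Q$ depends only on the $Q$-part of
  $Z_{k-1}$ and is the corresponding inner fixpoint of~$F_Q$. By
  Beki\v{c}'s principle, the $\eta_{k-1}$-fixpoint of~$H$ has $Q$-part
  $y_Q$, and its $P$-part is $\eta_{k-1}Z.\,H_P(Z,y_Q)$. Since
  $H_Q(y_Q)=y_Q$, the induction hypothesis identifies $H_P(Z,y_Q)$
  with the inner fixpoint of~$F_P$ with all $Q$-parts set to~$y_Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}(1)]
  Suppose that the absolute values of the coefficients of each
  component of~$f$ add up to at most~$1$. Then every component is a
  constant or has the form $x_i+b$ or $\neg x_i+b$. Truncation
  commutes with minima and maxima, so \ref{f:maxmin} defines~$f$ in
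  the non-expansive base, contrary to assumption. Hence $f$ is affine
  near some interior point, with coefficients whose absolute values
  add up to an integer $\lambda\ge2$.

  Clamp a variable~$x$ to $U=[\frac34-\eta,\frac34+\eta]$ for a small
  $\eta>0$. For each argument of~$f$, substitute a suitable shift of
  the clamped variable or of its negation, according to the sign of
  the coefficient, and then shift the result. This defines a
  continuous monotone connective~$h$ with
  $h(x)=\frac34+\lambda(x-\frac34)$ on~$U$ that is constant on either
  side of~$U$. We may assume $\lambda\eta\le1/8$. Put
  \[
    \phi=h(\Diamond p)\land\Box(\neg p\lor r),\qquad
    \psi=h(\Diamond S_{1/2}\,q)\lor
    S_{1/2}\Diamond(\neg q\land S_{-1/2}\,r).
  \]

  \emph{Validity.} We always have $\Sem{\psi}\ge h(0)>1/2$. Let
  $h(0)\le t<\Sem{\phi}(w)$. By continuity there is~$u$ with
  $h(\min(R(w,u),p(u)))>t$. Then $R(w,u)$ and $p(u)$ exceed $1/2$, so
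  the box conjunct gives $r(u)>t$. If $q(u)\ge1/2$, the first disjunct
  of~$\psi$ is at least $h(R(w,u))>t$. Otherwise the second is at
  least $r(u)>t$. Thus $\models\phi\le\psi$.

  \emph{The value of an interpolant.} Consider models that consist of
  a root, where $r=0$, and a finite non-empty set of leaves~$u$. Each
  leaf has a \emph{type} $(x_u,y_u)\in U\times h(U)$, giving its
  degree from the root and its value of~$r$. All other degrees
  are~$0$. Put $N=\max_u\min(h(x_u),y_u)$. If $p$ is the indicator
  function of a leaf attaining the maximum, then $\phi$ has value~$N$
  at the root. If $q$ is the indicator function of the leaves with
  $h(x_u)\le y_u$, then both disjuncts of~$\psi$ are at most~$N$. So
  an interpolant~$\chi$ has value~$N$ at the root.

  \emph{Undefinability.} Let $\Diamond\chi_1,\dots,\Diamond\chi_j$ be
  the outermost modal subformulae of~$\chi$. The value of~$\chi_i$ at
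  a leaf of type $(x,y)$ is $g_i(y)$, where $g_i$ is continuous and
  piecewise affine with integer slopes. The value of~$\chi$ at the
  root is determined by the numbers $\max_u\min(x_u,g_i(y_u))$.

  On~$U$, the slopes of $g_i\circ h$ are multiples of~$\lambda$, hence
  different from~$1$, so this function has finitely many fixed points.
  Choose $x$ in the interior of~$U$ such that $y=h(x)$ satisfies
  $g_i(y)\ne x$ for all~$i$. For small $\varepsilon>0$, take the model
  with two leaves, of types $(x,y-\varepsilon)$ and
  $(x-\varepsilon,y)$. Adding a leaf of type $(x,y)$ raises~$N$ from
  $y-\varepsilon$ to~$y$. However, it changes none of the values
  of~$\Diamond\chi_i$. If $g_i(y)>x$, the new leaf contributes~$x$, as
  the first leaf does. If $g_i(y)<x$, it contributes $g_i(y)$, as the
  second leaf does. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}(2)]
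  The components of~$f$ have non-negative integer coefficients.
  By~\ref{f:maxmin} and the assumption, some component is neither
  constant nor of the form $x_i+b$ with $b\in\Q$. Let $\lambda\ge1$ be
  the sum of its coefficients, and let $a$ be a rational interior
  point near which $f$ agrees with it. If $\lambda=1$, then $f(a)$ is
  irrational. For $b\in\Q$, put
  \[
    s(x)=S_b\,f(S_{a_1-1/2}\,x,\dots,S_{a_n-1/2}\,x),\qquad
    \gamma=f(a)+b-\tfrac12.
  \]
  Choose a small $\eta\in(0,\frac1{10\lambda})$ and then~$b$ with
  $0<\gamma<\eta/2$. The connective~$s$ is monotone, and
  \[
    s(x)=\tfrac12+\gamma+\lambda(x-\tfrac12)
    \qquad\text{for }|x-\tfrac12|\le\eta.
  \]

  If $\lambda\ge2$, take $\Sigma=\{\id,s\}$. By~\ref{cut}, the numbers
  $\frac12-\gamma(\lambda^{-1}+\dots+\lambda^{-j})$ for $j\ge1$ are
  cut points. If $\lambda=1$, then $\gamma$ is irrational. Take
  $\Sigma=\{\id,s,S_{-\beta}\}$ with rational $\beta\in(0,\eta/2)$.
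  The sequence in the proof of Theorem~\ref{thm:dichotomy}, with
  $\alpha=\gamma$, stays within $\eta/2$ of $1/2$, where $s$ agrees
  with~$S_\gamma$. In both cases $\Sigma$ has infinitely many cut
  points. Lemmas~\ref{lem:valid} and~\ref{lem:dim}, with $c=1/5$ and
  $m=1$, complete the proof.
\end{proof}

\end{document}
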